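\documentclass[10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}

\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\alt{Alt}
\DeclareMathOperator\psl{PSL}
\DeclareMathOperator\gl{GL}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[]{On the intersection density of finite simple groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection density $\rho(G)$ of a transitive group $G$ of degree $N$ is the largest size of a set of pairwise intersecting elements of $G$, divided by the order of a point-stabilizer. It is proved that every finite simple group of large rank, alternating or classical, has a transitive action with $\rho(G)\geq N^{1/2-o(1)}$. For classical groups of suitable dimensions, over any finite field, the action can be taken to be primitive. Conversely, in every faithful transitive action of a symmetric or alternating group, an intersecting subgroup is at most $N^{1/2+o(1)}$ times as large as a point-stabilizer. As an application, Kronecker equivalent number fields with a common Galois closure of group $\sym(n)$ or $\alt(n)$ have degrees $d\leq d'\leq d^{2+o(1)}$, and the exponent $2$ is best possible.
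\end{abstract}

\maketitle

\section{Introduction}

Let $G\leq\sym(\Omega)$ be a finite transitive group of degree $N=|\Omega|$. Two elements of $G$ \emph{intersect} if they send some point of $\Omega$ to the same image, and $\mathcal F\subset G$ is \emph{intersecting} if its elements intersect pairwise. The \emph{intersection density} of $G$, introduced in \cite{LSP}, is
$$\rho(G):=\max\left\{\frac{|\mathcal F|}{|G_\omega|} : \mathcal F\subset G\mbox{ is intersecting}\right\},$$
where $G_\omega$ is a point-stabilizer. It is at least $1$, and $G$ has the \emph{Erd\H{o}s-Ko-Rado property}, or EKR property, when it equals $1$.

For the familiar actions of the almost simple groups, the density is $1$. Deza and Frankl \cite{DF} showed this for the natural action of $\sym(n)$, and Meagher, Spiga and Tiep \cite{MST} for all doubly transitive groups. For $n$ large, it also holds for $\sym(n)$ acting on $k$-subsets with $k$ fixed \cite{Ellis}, and on $k$-tuples of distinct points with $k<n/2$ \cite{EFP,KKLS}. Razafimahatratra \cite{Raz} proved it for $\alt(n)$ acting on $2$-subsets, $n\geq16$, and for many primitive groups of degree a product of two odd primes. The actions of $\alt(n)$ on $3$-, $4$- and $5$-subsets are treated in \cite{BMR}.

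The density was introduced to measure how badly the EKR property can fail, and here much less has been published. Meagher, Razafimahatratra and Spiga \cite{MRS} proved that $\rho(G)\leq N/3$ when $N\geq 3$. Their extremal examples disproved an early conjecture of Li, Song and Pantangi that $\sqrt N$ is an upper bound. Those examples are far from simple, and \cite{LSP} raises the problem of understanding the almost simple quasiprimitive groups, for which it shows that the density is unbounded. Densities of order $\sqrt N$ do occur for simple groups. By \cite[Theorem~9.2]{Raz}, if $q$ is even then $\psl(2,q)$, acting on the $2$-subsets of the projective line, has density $q/2$ and degree $q(q+1)/2$. That example depends on a coincidence in characteristic $2$, namely that all unipotent elements are conjugate into a dihedral group. Other constructions of large densities appear in \cite{FHK,HKKM}. We know of no earlier family of actions of alternating groups in which the density is a fixed positive power of the degree.

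In this paper we show that densities close to $\sqrt N$ occur in every simple group of large rank.

\begin{thm}\label{thm:main}
Let $G$ be either $\alt(n)$, or a finite simple classical group whose natural module has dimension $n$. Then $G$ has a transitive action of degree $N=|G|^{1-o(1)}$ such that
$$\rho(G)\geq N^{1/2-o(1)}.$$
The error terms tend to $0$ as $n\to\infty$, uniformly in the underlying field.
\end{thm}

For symmetric and alternating groups we prove more. All logarithms are natural, and we put
$$\varepsilon_n:=\frac{\log\log n}{\log n}.$$

\begin{thm}\label{thm:lower}
Let $n$ be sufficiently large and let $G$ be $\sym(n)$ or $\alt(n)$. There are core-free subgroups $H<K<G$ which meet exactly the same conjugacy classes of $G$ and satisfy
$$|H|\leq e^n\qquad\mbox{and}\qquad |K:H|\geq N^{1/2-3\varepsilon_n},\quad\mbox{where }N=|G:H|.$$
In particular, $\rho(G)\geq N^{1/2-3\varepsilon_n}$ for the action of $G$ on the cosets of $H$.
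\end{thm}

The large intersecting set here is the subgroup $K$. Our next result says that no subgroup does essentially better, in any action.

\begin{thm}\label{thm:upper}
Let $n$ be sufficiently large, and let $G$ be $\sym(n)$ or $\alt(n)$, acting faithfully and transitively on $N$ points. Every intersecting subgroup $K\leq G$ satisfies
$$\frac{|K|}{|G_\omega|}\leq N^{1/2+13\varepsilon_n}.$$
\end{thm}

Theorem~\ref{thm:upper} holds for all degrees, from $N=n$ to $N=|G|$, and its proof does not use the classification of finite simple groups. It concerns subgroups and their cosets. We have not been able to extend it to arbitrary intersecting sets; see Section~\ref{sect:future}.

For classical groups, the actions in Theorem~\ref{thm:main} are the geometric actions on decompositions of the natural module. Our conventions are fixed in Section~\ref{sect:classical}.

\begin{thm}\label{thm:classical}
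There is an absolute constant $C$ with the following property. Let $G$ be a finite simple classical group with natural module $V=V_1\perp\cdots\perp V_b$, where $b\geq2$, $a\geq 5$, and each $V_i$ is non-degenerate with $a\leq\dim V_i\leq 2a$. Let $G$ act on the $N$ images of the decomposition $\{V_1,\ldots,V_b\}$. Then
$$\rho(G)\geq N^{1/2-C(1/\sqrt a+1/b)}.$$
If the $V_i$ are pairwise isometric and $\dim V\geq13$, then this action is primitive.
\end{thm}

Thus, in every characteristic and for each of the linear, unitary, symplectic and orthogonal families, there are primitive groups of density at least $N^{1/2-o(1)}$.

Intersecting subgroups are closely related to a classical topic in number theory \cite{AS,Harper,Jehne,Praeger}. Two number fields are \emph{Kronecker equivalent} if, with finitely many exceptions, the same rational primes have a prime divisor of degree one in each. Such fields can have different degrees, and a basic question is how different. We answer it, up to the error term in the exponent, for symmetric and alternating Galois groups.

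\begin{cor}\label{cor:kronecker}
Let $n$ be sufficiently large and let $E/\mathbb Q$ be a Galois extension with group $\sym(n)$ or $\alt(n)$.
\begin{enumerate}[(a)]
\item If $L,L'\subset E$ are Kronecker equivalent and $L$ has Galois closure $E$, then $[L:\mathbb Q]\leq[L':\mathbb Q]^{2+O(\varepsilon_n)}$.
\item There are Kronecker equivalent fields $L'\subset L\subset E$, both with Galois closure $E$, such that $[L:\mathbb Q]\geq[L':\mathbb Q]^{2-O(\varepsilon_n)}$.
\end{enumerate}
\end{cor}

Section~\ref{sect:background} collects the background that we need. Theorems~\ref{thm:lower}, \ref{thm:upper} and \ref{thm:classical} are proved in Sections~\ref{sect:lower}, \ref{sect:upper} and \ref{sect:classical}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:kronecker} in Section~\ref{sect:consequences}, and we end with some open problems.

\section{Background results}\label{sect:background}

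\subsection{Derangement graphs and intersecting subgroups}
A \emph{derangement} of a transitive group $G$ is an element with no fixed point. In the \emph{derangement graph} $\Gamma_G$, two elements $g,h\in G$ are adjacent when $hg^{-1}$ is a derangement. The cocliques of $\Gamma_G$ are the intersecting sets. The following observation is standard; see \cite[Section~2]{LSP}.

\begin{lem}\label{lem:subgroup}
A subgroup $K\leq G$ is intersecting if and only if each of its elements is conjugate in $G$ to an element of $G_\omega$. In that case $\rho(G)\geq|K|/|G_\omega|$, and $\Gamma_G$ has chromatic number at most $|G:K|$.
\end{lem}

\begin{proof}
The ratios $hg^{-1}$ of elements of $K$ are exactly the elements of $K$, and an element has a fixed point exactly when it is conjugate into $G_\omega$. If $K$ is intersecting, then its right cosets partition $\Gamma_G$ into cocliques.
\end{proof}

\subsection{Cycles in permutation groups}
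We write $\supp(g)$ for the set of points moved by $g$. A \emph{$p$-cycle} has one orbit of length $p$ and fixes all other points.

\begin{thm}[Jordan {\cite[Theorems~3.3A and 3.3E]{DM}}]\label{thm:jordan}
Let $p$ be a prime. A primitive group on $\Sigma$ which contains a $p$-cycle, where $p\leq 3$ or $p\leq|\Sigma|-3$, contains $\alt(\Sigma)$.
\end{thm}

The supports of a set of cycles form a hypergraph. By the \emph{components} of the set of cycles we mean the vertex sets of the connected components of this hypergraph, ignoring points which lie in no support.

\begin{lem}\label{lem:primitive}
Let $\Sigma$ be a component of a set of cycles of prime lengths. The cycles of this set with support in $\Sigma$ generate a primitive group on $\Sigma$.
\end{lem}

\begin{proof}
The group is transitive on $\Sigma$ by connectedness. Consider a system of blocks of size at least $2$. A $p$-cycle which moves a block moves $p$ blocks, hence at least $2p$ points, which is impossible. So each cycle fixes every block, and its support lies in one block. By connectedness, there is only one block.
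\end{proof}

For $K\leq\sym(n)$, the components of the set of all $3$-cycles in $K$ will be called the \emph{alternating components} of $K$. They are disjoint, and $K$ permutes them. By Theorem~\ref{thm:jordan} and Lemma~\ref{lem:primitive}, we have $\alt(\Delta)\leq K$ for each alternating component $\Delta$.

\begin{lem}\label{lem:exceptional}
Let $H\leq\sym(n)$ and $y\geq 5$. There is a set $\mathcal E$ of at most $3n/y$ primes with the following property. If $p\geq y$ is a prime outside $\mathcal E$ and $c\in H$ is a $p$-cycle, then $\alt(\supp(c))\leq H$.
\end{lem}

\begin{proof}
The set of all cycles in $H$ of prime length at least $y$ has at most $n/y$ components. Let $\mathcal E$ consist of the primes of the form $|\Sigma|$, $|\Sigma|-1$ or $|\Sigma|-2$, where $\Sigma$ is one of them. If $p\notin\mathcal E$, then the component $\Sigma$ containing $\supp(c)$ has $|\Sigma|\geq p+3$. Therefore $\alt(\Sigma)\leq H$, by Lemma~\ref{lem:primitive} and Theorem~\ref{thm:jordan}.
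\end{proof}

The next lemma is due to Bochert \cite[Theorem~3.3B]{DM}. It is usually stated for primitive groups, so we recall the proof.

\begin{lem}\label{lem:bochert}
If $L\leq\sym(R)$ contains no $3$-cycle, then $|L|\leq|R|^{|R|/2}$.
\end{lem}

\begin{proof}
Let $B$ be a base of minimum size, that is, a smallest subset of $R$ with trivial pointwise stabilizer. It is enough to show that $|B|\leq|R|/2$. Otherwise $R\setminus B$ is not a base, so some $g\neq1$ has its support in $B$. Take $\alpha\in\supp(g)$. Some $h\neq 1$ fixes $B\setminus\{\alpha\}$ pointwise, and $h$ moves $\alpha$ because $B$ is a base. Hence $\supp(g)\cap\supp(h)=\{\alpha\}$, and the commutator $[g,h]$ is a $3$-cycle, a contradiction.
\end{proof}

\subsection{Primes in short intervals}
The prime number theorem with its classical error term \cite[Theorem~6.9]{MV} states that $\pi(z)=\operatorname{li}(z)+O(ze^{-c\sqrt{\log z}})$ for some $c>0$. It has the following consequence.

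\begin{lem}\label{lem:primes}
Let $n$ be sufficiently large, let $\eta=1/\log^2n$, and let $\sqrt n\log^2n\leq z\leq n$. The interval $[(1-\eta)z,z]$ contains at least $\sqrt n/(2\log n)$ primes.
\end{lem}

\begin{proof}
The error term is $o(\eta z/\log n)$. So the interval contains at least $(1-o(1))\eta z/\log n$ primes, and $\eta z\geq\sqrt n$.
\end{proof}

\section{Large intersecting sets in symmetric and alternating groups}\label{sect:lower}

In this section, we prove Theorem~\ref{thm:lower}. The group $K$ will be a direct product of symmetric groups of degree $t$, with $t$ slightly less than $\sqrt n$. An element of $K$ has many cycles but few cycle lengths. We will regroup its cycles so that most factors carry the same cycle type as many others. The element is then conjugate into a much smaller subgroup, which acts diagonally on most of the factors.

The regrouping is done by the following lemma. It is a special case of the integer Carath\'eodory theorem of Eisenbrand and Shmonin \cite{ES}, and the exchange argument below is theirs. The \emph{union} of a list of partitions is the multiset of all their parts.

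\begin{lem}\label{lem:regroup}
Let $t$ be sufficiently large and put $D=\lceil4t\log t\rceil$. For every list of $k$ partitions of $t$, there is a list of $k$ partitions of $t$ with the same union in which fewer than $D$ distinct partitions occur.
\end{lem}

\begin{proof}
Encode a partition of $t$ by the vector in $\{0,1,\ldots,t\}^t$ whose $\ell$-th entry is its number of parts equal to $\ell$. Taking unions corresponds to adding vectors. Among the lists of $k$ partitions with the given union, choose one with the fewest distinct members.

Suppose that it has at least $D$ distinct members, and select $D$ of them. The sum of any subset of the selected vectors lies in $\{0,1,\ldots,Dt\}^t$. For large $t$ we have
$$2^D\geq t^{2.7t}>(Dt+1)^t,$$
so two different subsets $A$ and $B$ have the same sum. After deleting their common members, we may assume that they are disjoint. Every member is a partition of $t$, so $|A|=|B|>0$.

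Let $m$ be the least multiplicity in the list of a member of $A$. Delete $m$ copies of each member of $A$, and insert $m$ copies of each member of $B$. The length and the union of the list are unchanged. No new partition appears, and some member of $A$ disappears. This contradicts our choice of the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with $G=\sym(n)$. Put
$$t=\left\lfloor\frac{\sqrt n}{\log^2n}\right\rfloor,\qquad k=\left\lfloor\frac nt\right\rfloor,\qquad m=\lceil\log n\rceil,\qquad D=\lceil4t\log t\rceil,\qquad k_1=\left\lfloor\frac km\right\rfloor-D.$$
Since $k/m\sim\sqrt n\log n$ and $D\sim2\sqrt n/\log n$, we have $k_1>0$.

Let $K=\sym(t)^k$ act on $k$ disjoint sets of size $t$ and fix the remaining points. Divide the first $mk_1$ coordinates of $K$ into $k_1$ runs of length $m$. Let $H$ be the subgroup of all $(g_1,\ldots,g_k)\in K$ which are constant on each run. The last $k-mk_1$ coordinates are unrestricted, and $mD\leq k-mk_1<m(D+1)$. Neither $H$ nor $K$ contains $\alt(n)$, so both are core-free.

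We claim that every cycle type occurring in $K$ occurs in $H$. Let $g\in K$, and apply Lemma~\ref{lem:regroup} to the cycle types of the $k$ coordinates of $g$. Let $n_1,\ldots,n_j$ be the multiplicities of the distinct partitions in the new list, so that $j<D$. Then
$$\sum_{i=1}^j\left\lfloor\frac{n_i}m\right\rfloor>\frac km-D\geq k_1.$$
Hence we can extract $k_1$ disjoint groups from the list, each consisting of $m$ equal partitions. Assign these groups to the runs, and assign the other partitions to the unrestricted coordinates. This gives an element of $H$ with the same cycle type as $g$, proving the claim. As $H\leq K$, the two subgroups meet the same conjugacy classes.

It remains to estimate the orders. The group $H$ is a direct product of at most $k/m+m(D+1)$ copies of $\sym(t)$, and $\log t\leq\frac12\log n$. Therefore
$$\log|H|\leq\left(\frac nm+tm(D+1)\right)\log t\leq\frac n2+O\left(\frac n{\log n}\right)\leq n.$$
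On the other hand, $t!\geq(t/e)^t$ gives
$$\log|K|\geq(n-t)(\log t-1)=\tfrac12n\log n-2n\log\log n-O(n).$$
Since $\log N=n\log n-O(n)$, we obtain
\begin{equation}\label{eq:lower}
\log|K:H|\geq\tfrac12\log N-2n\log\log n-O(n)\geq\left(\tfrac12-3\varepsilon_n\right)\log N.
\end{equation}

Now let $G=\alt(n)$, and put $H_0=H\cap G$ and $K_0=K\cap G$. The group $H$ has an unrestricted coordinate, so it contains a transposition. Thus $|G:H_0|=|\sym(n):H|$ and $|K_0:H_0|=|K:H|$, and \eqref{eq:lower} still applies. The transposition normalizes $H_0$, so every $\sym(n)$-conjugate of $H_0$ is a $G$-conjugate of $H_0$. Each element of $K_0$ is even and is $\sym(n)$-conjugate into $H$, so it is $G$-conjugate into $H_0$. Hence $H_0$ and $K_0$ are as required.

The last assertion of the theorem follows from Lemma~\ref{lem:subgroup}.
\end{proof}

\section{The upper bound for intersecting subgroups}\label{sect:upper}

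In this section, we prove Theorem~\ref{thm:upper}. The construction of Section~\ref{sect:lower} breaks down once $t$ is noticeably larger than $\sqrt n$. At that point $K$ has elements whose cycles have distinct prime lengths and cover almost every point, and such elements cannot be placed in a small group. We show that this obstruction is always present.

Throughout this section, $n$ is sufficiently large and
$$s=\sqrt n\log^2n,\qquad\eta=\frac1{\log^2n}.$$
We fix subgroups $H,K\leq\sym(n)$ such that $H$ does not contain $\alt(n)$ and \emph{every cycle type occurring in $K$ occurs in $H$}. We write
$$I_H=|\sym(n):H|,\qquad I_K=|\sym(n):K|.$$
Let $\Delta_1,\ldots,\Delta_r$ be the alternating components of $K$ of size at least $s$, and let $s_1\geq\cdots\geq s_r$ be their sizes. We allow $r=0$. Put
$$x=n-\sum_{i=1}^rs_i,\qquad u=\sum_{i=2}^rs_i,\qquad M=\frac{(n-x)!}{s_1!\cdots s_r!}.$$
We will use the inequalities
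\begin{equation}\label{eq:basic}
M\geq2^u,\qquad 2^r\leq2^{1+u/s},\qquad r!\leq n^{u/s}.
\end{equation}
The first holds because $M=\prod_{i\geq2}\binom{s_1+\cdots+s_i}{s_i}$ and each factor is at least $\binom{2s_i}{s_i}\geq2^{s_i}$. The other two follow from $r-1\leq u/s$. In particular, $M/r!\geq1$.

\subsection{The index of the intersecting subgroup}

\begin{lem}\label{lem:K}
We have
$$I_K\geq\frac M{r!}\binom nx\qquad\mbox{and}\qquad I_K\geq\frac M{r!}\left(\frac n{2es}\right)^x.$$
\end{lem}

\begin{proof}
The group $K$ permutes the sets $\Delta_i$, so it induces a group of order at most $r!\prod s_i!$ on their union. Let $K_0$ be the kernel of this action. Then
$$I_K\geq\frac M{r!}\cdot\frac{n!}{(n-x)!\,|K_0|}.$$
The bound $|K_0|\leq x!$ gives the first inequality. Since $n!/(n-x)!\geq(n!)^{x/n}\geq(n/e)^x$, the second will follow from $|K_0|\leq(2s)^x$.

Let $Z$ be the union of the alternating components of $K$ of size less than $s$, and suppose that $n_d$ of them have size $d$. The group induced by $K_0$ on $Z$ has order at most
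$$\prod_{3\leq d<s}(d!)^{n_d}n_d!\leq\prod_{3\leq d<s}\left(d\,n^{1/d}\right)^{dn_d}.$$
If $d\geq\log_2n$, then $d\,n^{1/d}\leq2s$. If $3\leq d<\log_2n$, then $d\,n^{1/d}\leq n^{1/3}\log_2n\leq s$. So the product is at most $(2s)^{|Z|}$.

The kernel of $K_0$ on $Z$ acts faithfully on the remaining $x-|Z|$ points. It contains no $3$-cycle, since these points lie in no alternating component of $K$. By Lemma~\ref{lem:bochert}, its order is at most $(\sqrt n)^{x-|Z|}\leq s^{x-|Z|}$. Hence $|K_0|\leq(2s)^x$.
\end{proof}

\subsection{The index of the point-stabilizer}

\begin{lem}\label{lem:H}
There are pairwise disjoint sets $\Sigma_1,\ldots,\Sigma_r$ with $|\Sigma_i|\leq s_i$ and $\alt(\Sigma_i)\leq H$ for all $i$, such that $E:=\sum_i(s_i-|\Sigma_i|)$ satisfies the following.
\begin{enumerate}[(i)]
\item If $r=0$ or $s_1\leq0.9n$, then $E\leq10\eta(u+x)$.
\item If $s_1>0.9n$, then $E\leq1+\eta u$.
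\end{enumerate}
Consequently, $I_H\leq2^rn^{x+E}M$.
\end{lem}

\begin{proof}
If $r=0$, then $E=0$ and there is nothing to construct. So let $r\geq1$. Let $\mathcal E$ be the set given by Lemma~\ref{lem:exceptional} for $H$, with $y=s/2$. Then
$$r+|\mathcal E|+1\leq\frac{7n}s+1<\frac{\sqrt n}{2\log n}.$$
By Lemma~\ref{lem:primes}, we can choose distinct primes $p_1,\ldots,p_r\notin\mathcal E$ with $(1-\eta)s_i\leq p_i\leq s_i$, and we can make them avoid any one further prime. Each $p_i$ is at least $s/2$.

Suppose first that $s_1\leq0.9n$. Since $\alt(\Delta_i)\leq K$ and $p_i$ is odd, $K$ contains a product of disjoint cycles of lengths $p_1,\ldots,p_r$. So $H$ contains an element $h$ of the same cycle type. The $p_i$ are distinct primes, so each cycle of $h$ is a power of $h$ and lies in $H$. Let $\Sigma_i$ be the support of the cycle of length $p_i$. Lemma~\ref{lem:exceptional} gives $\alt(\Sigma_i)\leq H$. Moreover, $u+x=n-s_1\geq n/10$, so $E\leq\eta n\leq10\eta(u+x)$.

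Suppose now that $s_1>0.9n$. Let $\ell$ be the odd number in $\{s_1-1,s_1\}$. As $(s/2)^2>n$, at most one prime divisor of $\ell$ is as large as $s/2$. We may therefore assume that $p_2,\ldots,p_r$ do not divide $\ell$.

The group $K$ contains a $p_1$-cycle, and hence so does $H$. By Lemma~\ref{lem:exceptional}, $H$ has an alternating component $\Delta$ with $|\Delta|\geq p_1>n/2$. No other component can have this size, so $\Delta$ is $H$-invariant.

The group $K$ also contains a product of disjoint cycles of lengths $\ell,p_2,\ldots,p_r$. Let $h\in H$ have the same cycle type, and let $\Sigma_1,\ldots,\Sigma_r$ be the supports of its cycles, in this order. For $i\geq2$, the cycle of length $p_i$ is a power of $h$, so $\alt(\Sigma_i)\leq H$ as before. The orbit $\Sigma_1$ has more than $n/2$ points, so it meets the invariant set $\Delta$ and is therefore contained in it. Thus $\alt(\Sigma_1)\leq H$ as well, and $E\leq1+\eta u$.

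In either case, $|H|\geq2^{-r}\prod|\Sigma_i|!\geq2^{-r}n^{-E}\prod s_i!$. Since $n!/\prod s_i!\leq n^xM$, the bound on $I_H$ follows.
\end{proof}

\subsection{Comparison of the indices}

\begin{prop}\label{prop:compare}
We have $I_H/I_K\leq I_H^{1/2+12\varepsilon_n}$.
\end{prop}

\begin{proof}
We first prove that
\begin{equation}\label{eq:goal}
\sqrt{I_H}\leq(\log n)^{4x}I_K.
\end{equation}
In both cases of Lemma~\ref{lem:H}, we have $E\leq1+10\eta(u+x)$. Together with \eqref{eq:basic}, this gives
$$2^r(r!)^2n^E\leq2n\exp\left(\frac us(\log2+2\log n)+\frac{10(u+x)}{\log n}\right)\leq2n\cdot2^{u/2}e^x.$$
Using Lemma~\ref{lem:H} and $M\geq2^u$, we deduce that
$$I_H\leq2n\cdot2^{u/2}(en)^x\frac M{(r!)^2}\leq2n\cdot2^{-u/2}(en)^x\left(\frac M{r!}\right)^2.$$
The second inequality of Lemma~\ref{lem:K} now yields
\begin{equation}\label{eq:ratio}
\frac{\sqrt{I_H}}{I_K}\leq\sqrt{2n}\;2^{-u/4}\left(2e^{3/2}\log^2n\right)^x\leq\sqrt{2n}\;2^{-u/4}(\log n)^{3x}.
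\end{equation}
We distinguish four cases.
\begin{enumerate}[$\bullet$]
\item If $u>0$, then $u\geq s$. So $\sqrt{2n}\,2^{-u/4}\leq1$, and \eqref{eq:goal} follows from \eqref{eq:ratio}.
\item If $u=0$ and $x\geq\log n$, then $\sqrt{2n}\leq e^x\leq(\log n)^x$, and again \eqref{eq:goal} follows from \eqref{eq:ratio}.
\item If $u=0$ and $1\leq x<\log n$, then $r=1$, $M=1$ and $s_1>0.9n$. Lemma~\ref{lem:H} gives $I_H\leq2n^{x+1}\leq2n^{2x}$, and Lemma~\ref{lem:K} gives $I_K\geq\binom nx\geq(n/\log n)^x$. These imply \eqref{eq:goal}.
\item If $u=x=0$, then $K$ contains $\alt(n)$. By Lemma~\ref{lem:H}, $H$ has an alternating component of size at least $n-1$. As $H$ does not contain $\alt(n)$, this component has size $n-1$, and $H$ fixes the remaining point. But $\alt(n)$ has an element with no fixed point, so this case does not occur.
\end{enumerate}
This proves \eqref{eq:goal}.

The proposition is trivial if $I_H\leq I_K$. Otherwise, Lemma~\ref{lem:K} gives
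$$I_H>I_K\geq\left(\frac n{2es}\right)^x\geq n^{x/3}.$$
So $x\leq3\log I_H/\log n$, and $(\log n)^{4x}\leq I_H^{12\varepsilon_n}$. The result now follows from \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $H=G_\omega$. The action is faithful, so $H$ does not contain $\alt(n)$. By Lemma~\ref{lem:subgroup}, every cycle type occurring in $K$ occurs in $H$. Thus Proposition~\ref{prop:compare} applies, and $|K|/|H|=I_H/I_K$.

If $G=\sym(n)$, then $I_H=N$ and we are done. If $G=\alt(n)$, then $I_H=2N$, so $|K|/|H|\leq2N^{1/2+12\varepsilon_n}$. Faithfulness gives $N\geq n$, so $N^{\varepsilon_n}\geq\log n\geq2$. This completes the proof.
\end{proof}

\section{Classical groups}\label{sect:classical}

In this section, we prove Theorem~\ref{thm:classical}. The role of the short cycles of Section~\ref{sect:lower} is played by short Jordan blocks.

\subsection{Conventions}
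Let $V$ be a vector space of dimension $n$ over a field with $Q$ elements. It carries either no form (the \emph{linear case}), or a Hermitian, alternating or quadratic form whose associated sesquilinear form $B$ is non-degenerate. Orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic groups. In the linear case, every subspace counts as non-degenerate, $\perp$ means direct sum, and an isometry is any linear isomorphism.

Let $I(V)$ be the isometry group, and let $S(V)$ be $\operatorname{SL}(V)$, $\operatorname{SU}(V)$, $\operatorname{Sp}(V)$ or $\Omega(V)$, as appropriate. The simple group $G$ is $S(V)$ modulo scalars. Put $\kappa=1$ in the linear case and $\kappa=\frac12$ otherwise. We use the following standard facts; see \cite[Chapter~2]{KL}. All implied constants in this section are absolute.
\begin{enumerate}[(F1)]
\item $\log_Q|I(V)|=\kappa n^2+O(n)$ and $\log_Q|G|=\kappa n^2+O(n)$.
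\item If $U\leq V$ is non-degenerate and $\dim U\geq2$, then $I(V)=I(U)S(V)$.
\item If $U$ is a non-degenerate space of the same kind as $V$ and $\dim U\leq n-2$, then $U\perp T\cong V$ for some non-degenerate space $T$.
\item If $W\perp Z\cong W\perp Z'$, with all three spaces non-degenerate, then $Z\cong Z'$.
\item If $V$ carries a form, then its Witt index is at least $n/2-1$.
\end{enumerate}

The next lemma is well known; compare \cite{Wall}. We include a proof which is valid in all characteristics.

\begin{lem}\label{lem:wall}
Let $g$ be an isometry of a non-degenerate space $W$, and suppose that $(g-1)^j=0$. Then $W$ is an orthogonal sum of non-degenerate $g$-invariant subspaces of dimension at most $2j$.
\end{lem}

\begin{proof}
In the linear case, this is the Jordan normal form. Otherwise, by passing to orthogonal complements, it is enough to find one such non-zero subspace when $W\neq 0$.

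Put $X=g-1$, and let $e\leq j$ be minimal with $X^e=0$. The adjoint of $X$ is $-g^{-1}X$, and $g$ acts trivially on the image of $X^{e-1}$. It follows that the form
$$\beta(v,w):=B(X^{e-1}v,w)$$
satisfies $\beta(v,w)=(-1)^{e-1}B(v,X^{e-1}w)$. Hence $\beta(v,w)=0$ if and only if $\beta(w,v)=0$. Also $\beta\neq0$, since $B$ is non-degenerate. So $\beta$ is non-degenerate on some subspace $Y$ of dimension $1$ or $2$: take $Y=\langle v\rangle$ if $\beta(v,v)\neq0$ for some $v$, and otherwise take $Y=\langle v,w\rangle$ with $\beta(v,w)\neq0$.

The subspace $U=Y+XY+\cdots+X^{e-1}Y$ is $g$-invariant. We have $B(X^iv,X^{i'}w)=0$ when $i+i'\geq e$, and $B(X^iv,X^{i'}w)=\pm\beta(v,w)$ when $i+i'=e-1$. So the Gram matrix of the natural spanning set of $U$ is block anti-triangular, with invertible blocks on the anti-diagonal. Therefore $U$ is non-degenerate, of dimension at most $2e$.
\end{proof}

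\subsection{Proof of Theorem~\ref{thm:classical}}
Let $\mathcal D$ be the orbit of the decomposition $\{V_1,\ldots,V_b\}$ under $I(V)$. It consists of all orthogonal decompositions of $V$ whose summands are isometric to $V_1,\ldots,V_b$. By (F2), $G$ is transitive on $\mathcal D$, and the action is faithful because $G$ is simple. If the $V_i$ are pairwise isometric and $n\geq13$, then the stabilizer $G_\omega$ is an imprimitive subgroup in Aschbacher's class $\mathcal C_2$ with summands of dimension at least $5$. Such a subgroup is maximal \cite[Section~3.5]{KL}, so the action is primitive.

Since $\rho(G)\geq1$, by enlarging $C$ we may assume that $a$ and $b$ are large. We have $ab\leq n$ and $|G_\omega|\leq b!\prod_i|I(V_i)|$. Using $b!\leq Q^{b^2}$ and (F1), we get
\begin{equation}\label{eq:stab}
\log_Q|G_\omega|=O(b^2+an)=O\left(\frac{n^2}{a^2}+\frac{n^2}b\right).
\end{equation}

We now define the intersecting subgroup. Put
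$$L=\lfloor\sqrt a\rfloor,\qquad w=\left\lfloor\frac{n-(4L+2)b}{2L}\right\rfloor.$$
Write $V=W\perp Z$, where $\dim W=2Lw$ and, if there is a form, $W$ is a sum of hyperbolic planes. This is possible by (F5). Choose a flag
$$0=W_0<W_1<\cdots<W_{2L}=W,\qquad\dim W_i=iw.$$
If there is a form, we require $W_L$ to be totally singular and $W_{2L-i}$ to be the perpendicular space of $W_i$ in $W$. Let $K$ be the unipotent radical of the stabilizer of this flag in $S(W)$, acting trivially on $Z$. It contains no non-trivial scalar, so it embeds in $G$.

The corresponding Levi subgroup of $I(W)$ is $\gl(w,Q)^{2L}$ in the linear case and $\gl(w,Q)^L$ otherwise. In the linear, unitary, symplectic and orthogonal cases respectively, $\log_Q|K|$ equals
$$2L^2w^2-Lw^2,\qquad L^2w^2-\frac{Lw^2}2,\qquad L^2w^2-\frac{Lw^2-Lw}2,\qquad L^2w^2-\frac{Lw^2+Lw}2.$$
Each of these is at least $2\kappa L^2w^2-Lw^2$. As $b\leq n/a$, we have $2Lw=n(1-O(1/\sqrt a))$. Therefore
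\begin{equation}\label{eq:radical}
\log_Q|K|\geq\frac{\kappa n^2}2-O\left(\frac{n^2}{\sqrt a}\right).
\end{equation}

We claim that every $g\in K$ fixes a member of $\mathcal D$. Since $(g-1)^{2L}=0$, Lemma~\ref{lem:wall} writes $W$ as an orthogonal sum of non-degenerate $g$-invariant subspaces of dimension at most $4L$. Distribute these summands, one at a time, among $b$ classes, keeping the total dimension of the $i$-th class at most $\dim V_i-2$. If some summand could not be placed, then the $i$-th class would already have total dimension greater than $\dim V_i-2-4L$, for every $i$. The summands already placed would then have total dimension greater than $n-(4L+2)b\geq\dim W$, which is impossible.

We thus obtain $W=U_1\perp\cdots\perp U_b$, where each $U_i$ is non-degenerate and $g$-invariant, and $\dim U_i\leq\dim V_i-2$. By (F3), there are spaces $T_i$ with $U_i\perp T_i\cong V_i$. Then
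$$W\perp T_1\perp\cdots\perp T_b\cong V=W\perp Z.$$
By (F4), we can write $Z=Z_1\perp\cdots\perp Z_b$ with $Z_i\cong T_i$. The subspaces $U_i\perp Z_i$ form a member of $\mathcal D$. Each of them is $g$-invariant, because $g$ is trivial on $Z$. This proves the claim.

By Lemma~\ref{lem:subgroup}, $K$ is intersecting. Combining \eqref{eq:stab} and \eqref{eq:radical}, we obtain
$$\log_Q\rho(G)\geq\kappa n^2\left(\frac12-O\left(\frac1{\sqrt a}+\frac1b\right)\right).$$
Since $\log_QN\leq\log_Q|G|=\kappa n^2+O(n)$, the theorem follows.\qed

\section{Consequences}\label{sect:consequences}

\subsection{Simple groups of large rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alt(n)$, apply Theorem~\ref{thm:lower}. The bound $|H|\leq e^n$ shows that $N=|G|^{1-o(1)}$.

For a classical group, let $a$ be an even integer nearest to $n^{2/3}$, and put $b=\lfloor n/a\rfloor$. Split off $b-1$ non-degenerate summands of dimension $a$ from $V$. The remaining summand has dimension between $a$ and $2a$. Theorem~\ref{thm:classical} gives $\rho(G)\geq N^{1/2-O(n^{-1/3})}$. By \eqref{eq:stab} and (F1), we have $N=|G|^{1-o(1)}$.
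\end{proof}

In each case the intersecting set is a subgroup $K$, and $|G:K|=N|G_\omega|/|K|$. So Lemma~\ref{lem:subgroup} gives the following. It should be compared with the theorem of Fusari, Previtali and Spiga \cite{FPS} that, for innately transitive groups, the clique number of $\Gamma_G$ tends to infinity with the degree.

\begin{cor}
For the actions constructed in Theorem~\ref{thm:main}, the chromatic number of $\Gamma_G$, and hence its clique number, is at most $N^{1/2+o(1)}$.
\end{cor}

\subsection{Kronecker classes}

\begin{proof}[Proof of Corollary~\ref{cor:kronecker}]
Let $G$ be the Galois group of $E/\mathbb Q$, and let $L$ and $L'$ be the fixed fields of $H,K\leq G$. A prime which is unramified in $E$ has a divisor of degree one in $L$ exactly when its Frobenius class meets $H$. By the Chebotarev density theorem, $L$ and $L'$ are Kronecker equivalent if and only if $H$ and $K$ meet the same conjugacy classes of $G$; see \cite{Jehne,Praeger}. Moreover, $L$ has Galois closure $E$ if and only if $H$ is core-free. Put $N=|G:H|=[L:\mathbb Q]$, so that $[L':\mathbb Q]=N|H|/|K|$.

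In (a), the subgroup $K$ is intersecting for the action on the cosets of $H$. Theorem~\ref{thm:upper} gives $[L':\mathbb Q]\geq N^{1/2-13\varepsilon_n}$, as required. In (b), take $H$ and $K$ from Theorem~\ref{thm:lower}. Then $[L':\mathbb Q]\leq N^{1/2+3\varepsilon_n}$, as required.
\end{proof}

By a theorem of Hilbert, both $\sym(n)$ and $\alt(n)$ occur as Galois groups over $\mathbb Q$ for every $n$ (see \cite[Chapter~4]{Serre}). So the fields in part (b) exist for all large $n$.

\section{Future work}\label{sect:future}

\subsection{Summary of the results}
We have shown that every alternating or classical simple group of large rank has an action of density at least $N^{1/2-o(1)}$, and that primitive examples exist over every finite field. For symmetric and alternating groups, $\frac12$ is exactly the largest exponent that intersecting subgroups can achieve as $n\to\infty$. Our methods say nothing about the primitive groups of degree a product of two odd primes which are left open in \cite[Conjecture~9.1]{Raz}.

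\subsection{Arbitrary intersecting sets}
The proof of Theorem~\ref{thm:upper} uses the group structure of $K$ to produce elements with prescribed prime cycles. We do not know how to find such elements among the ratios of a large set, but we expect the same bound to hold.

\begin{conj}\label{conj:sets}
Every faithful transitive action of $\sym(n)$ or $\alt(n)$ of degree $N$ has density at most $N^{1/2+o(1)}$, as $n\to\infty$.
\end{conj}

The construction of Section~\ref{sect:lower} singles out a test case. Let $f(n,t)$ be the largest size of a set $\mathcal F\subset\sym(n)$ such that, for all $g,h\in\mathcal F$, every cycle of $hg^{-1}$ has length at most $t$. A standard rank argument determines $\log f(n,t)$ up to a factor of about $2$ when $t$ is large and $t=o(n)$.

\begin{prop}
For $2\leq t\leq n$, we have $(t!)^{\lfloor n/t\rfloor}\leq f(n,t)\leq t^{2n}$.
\end{prop}

\begin{proof}
The lower bound is attained by $\sym(t)^{\lfloor n/t\rfloor}$. For the upper bound, Newton's identities provide a diagonal complex $t\times t$ matrix $A$ with $\tr A=1$ and $\tr A^\ell=0$ for $2\leq\ell\leq t$. Let $R$ be the representation of $\sym(n)$ which permutes the factors of $(\mathbb C^t)^{\otimes n}$. Then $\tr(R(g)A^{\otimes n})$ is the product of $\tr A^\ell$ over the lengths $\ell$ of the cycles of $g$. For $g,h\in\mathcal F$, it follows that $\tr(R(h)R(g)^{-1}A^{\otimes n})$ is $1$ if $g=h$ and $0$ otherwise. So the operators $R(h)$, with $h\in\mathcal F$, are linearly independent in a space of dimension $t^{2n}$.
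\end{proof}

\begin{qst}
Is it true that $f(n,t)=t^{(1+o(1))n}$ when $t=\lfloor n^c\rfloor$ and $0<c<1$ is fixed?
\end{qst}

\subsection{Primitive actions}
The actions of $\alt(n)$ in Theorem~\ref{thm:lower} are not primitive, whereas the classical groups have primitive actions of density at least $N^{1/2-o(1)}$. We close by asking whether this difference is real.

\begin{qst}
Does every primitive action of $\alt(n)$ of degree $N$ have density $N^{o(1)}$? In particular, does the action on the partitions of $\{1,2,\ldots,n\}$ into $b$ blocks of equal size have the EKR property for all large $n$?
\end{qst}

\end{document}
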